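# A lower bound for primitive Vassiliev invariants that is sharp for Lie algebras

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $d_n$ be the dimension of the space of primitive Vassiliev knot invariants of degree $n$ in characteristic zero, modulo those of lower degree. Let $p(n)$ be the partition function.

### Previous results

The values of $d_n$ for $n\le12$ were computed by Bar-Natan [BN] and Kneissler [Kn]. Chmutov and Duzhin [CD] found the first superpolynomial lower bound. The best general bound I know of is Dasbach's [D]; see also [CDM].

Let $a(m)$ count the partitions of $m$ into parts $\ge2$ for which $m$ minus the largest part is even. After discarding one diagram without legs, Dasbach's theorem gives

$$
d_n\ \ge\ a(n+2)-1\ \sim\ \frac{\pi\sqrt2}{48\,n^{3/2}}\;e^{\pi\sqrt{2n/3}}. \tag{1}
$$

The asymptotic constant is computed in §6. Dasbach also showed that the $\mathfrak{gl}_N$ weight systems can improve (1) by at most a polynomial factor, which he did not determine.

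### New results

Let $s(j)$ count the partitions of $j$ into distinct odd parts, and put

$$
G(n)=\frac12\sum_{j=2}^{n+2}\Big((-1)^{n-j}p(j)+s(j)\Big)-\begin{cases}n,& n\text{ even},\\ (n+1)/2,& n\text{ odd}.\end{cases}
$$

**Theorem A.** For every $n\ge2$, the $\mathfrak{gl}_N$ weight systems span a space of dimension exactly $G(n)$ on the primitive diagrams of degree $n$. Consequently

$$
d_n\ \ge\ G(n)\ \sim\ \frac{p(n)}4\ \sim\ \frac{1}{16\sqrt3\;n}\;e^{\pi\sqrt{2n/3}} .
$$

This exceeds (1) by a factor asymptotic to $\sqrt{6n}/(2\pi)$. In low degrees the comparison is as follows.

| $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| bound (1) | 1 | 1 | 2 | 2 | 4 | 5 | 7 | 8 | 12 | 14 | 19 |
| $G(n)$ | 1 | 1 | 2 | 3 | 5 | 8 | 11 | 16 | 22 | 30 | 40 |
| $d_n$ | 1 | 1 | 2 | 3 | 5 | 8 | 12 | 18 | 27 | 39 | 55 |

The next theorem goes beyond $\mathfrak{gl}_N$ and supplies a matching upper bound for Lie algebra weight systems. A Lie algebra is *metrized* if it carries a nondegenerate invariant symmetric form. Let $\ell_n$ be the dimension spanned on primitive diagrams of degree $n$ by the weight systems of all finite-dimensional complex metrized Lie algebras, semisimple or not.

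**Theorem B.** As $n\to\infty$,

$$
d_n\ \ge\ \ell_n\ =\ G(n)+\big(1+o(1)\big)\,\frac{3^{1/4}}{2\pi\, n^{1/4}}\;e^{\pi\sqrt{n/3}} .
$$

The gain is amplified in the space $\mathcal V_n$ of all Vassiliev invariants of order at most $n$.

**Corollary C.** There is a constant $C$ such that, for all large $n$,

$$
\log\dim\mathcal V_n\ \ge\ \frac{\pi^2}{6}\cdot\frac{n}{\log n-\frac32\log\log n+C}.
$$

The same deduction from (1) gives $\frac12$ in place of $\frac32$. The two resulting bounds on $\dim \mathcal V_n$ differ by the factor $\exp\big((\frac{\pi^2}6+o(1))\,n\log\log n/\log^2n\big)$.

**What is not proved.** I do not improve the constant $\pi\sqrt{2/3}$ in the exponent of (1). The improvement is in the power of $n$ in front of the exponential. Theorem B shows that no family of finite-dimensional metrized Lie algebras can improve the exponent, the new power of $n$, or the constant $1/4$.

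### Method

The $\mathfrak{gl}_N$ weight of a diagram is a sum over surfaces. Dasbach uses the terms of genus zero. We determine the image in every genus (Theorem 1). Vogel's vertex insertions produce the part of the image that is divisible by $N$, and a two-loop edge insertion (§5) produces the rest.

## 2. Weight polynomials

We work over $\mathbb C$. Let $\mathcal B_{g,u}$ be the span of the connected Jacobi diagrams with first Betti number $g$ and $u$ legs, modulo AS and IHX. By the theorems of Kontsevich and Bar-Natan [BN], for $n\ge2$,

$$
d_n=\dim\mathcal P_n,\qquad \mathcal P_n=\bigoplus_{\substack{g,u\ge1\\ g+u=n+1}}\mathcal B_{g,u}.
$$

Let $\mathfrak g$ be metrized and let $x\in\mathfrak g$. Put the form $\langle[A,B],C\rangle$ at each trivalent vertex of a diagram $D$, put $x$ on each leg, and contract along the internal edges. The result $W_{\mathfrak g}(D)(x)$ is an invariant polynomial in $x$.

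Under the PBW isomorphism this is the usual universal weight system [BN, CDM]. Thus $\ell_n$ is the dimension of the span in $\mathcal P_n^*$ of the functionals $D\mapsto W_{\mathfrak g}(D)(x)$. Rescaling $x$ shows that this span is graded by $u$.

### 2.1. The general linear algebras

Give $\mathfrak{gl}_N$ the trace form. Put $c_k=\operatorname{tr}x^k$, so that $c_0=N$. There is a unique polynomial $W(D)\in\mathbb C[c_0,c_1,\dots]$ that gives $W_{\mathfrak{gl}_N}(D)$ for all $N$.

It is computed by the following state sum [BN, CD, D]. For each set $S$ of trivalent vertices, reverse the cyclic orders at $S$ and thicken $D$ to an oriented surface. The legs become marks on the boundary. If the boundary components carry $k_1,\dots,k_b$ marks, then $S$ contributes $(-1)^{|S|}c_{k_1}\cdots c_{k_b}$.

We call $b$ the *length* of this monomial and $\sum k_i$ its *weight*. For $D\in\mathcal B_{g,u}$ with $g\geq1$, three facts follow.

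* Each monomial has weight $u$ and length $g+1-2h$, where $h$ is the genus of the surface.
* $W(D)=0$ if $u$ is odd. Indeed, there are $2g-2+u$ trivalent vertices, so complementary sets $S$ cancel.
* $W(D)$ is unchanged when a scalar matrix is added to $x$. So it is killed by the derivation $\partial c_k=kc_{k-1}$, and it may be computed in $\mathfrak{sl}_N$ from the traceless part of $x$.

Let $R_{b,u}$ be the space of polynomials of length $b$ and weight $u$ killed by $\partial$. Define a linear map by

$$
U(y_1^{k_1}\cdots y_b^{k_b})=c_{k_1}\cdots c_{k_b}.
$$

This map is invariant under permutations of the $y_i$. It identifies the symmetric polynomials with the polynomials of length $b$, and it intertwines $\sum\partial/\partial y_i$ with $\partial$.

Hence $R_{b,u}$ is the image under $U$ of the translation-invariant forms of degree $u$. The translation-invariant symmetric polynomials are freely generated in degrees $2,\dots,b$, so

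$$
\dim R_{b,u}=r(b,u):=\#\{\text{partitions of $u$ into parts from }\{2,\dots,b\}\}.
$$

In particular $R_{1,u}=0$ for $u>0$. We have shown that

$$
W(\mathcal B_{g,u})\subseteq F_{g,u}:=\bigoplus_{\substack{1\le b\le g+1\\ b\equiv g+1\ (2)}}R_{b,u}.
$$

Note that $F_{g,u}\subseteq F_{g+2,u}$. Let $\varepsilon$ denote evaluation at $c_0=0$, $c_1=c_2=\dots=1$.

**Theorem 1.** If $g\ge2$ and $u\ge2$ is even, then $W(\mathcal B_{g,u})=F_{g,u}\cap\ker\varepsilon$, and

$$
\dim W(\mathcal B_{g,u})=\sum_{\substack{3\le b\le g+1\\ b\equiv g+1\ (2)}}r(b,u). \tag{2}
$$

The proof occupies §§3–5. For $g=1$, the space $\mathcal B_{1,u}$ is spanned by the wheel, which is zero if $u$ is odd. For even $u$, the value of the wheel is $U((y_1-y_2)^u)$, which spans $R_{2,u}$.

### 2.2. The orthogonal algebras

Give $\mathfrak{so}_N$ the form $\frac12\operatorname{tr}(AB)$. The vertex form is then $\operatorname{tr}(ABC)$, and the inverse metric is

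$$
\sum_{i,j}(E_{ij}\otimes E_{ji}-E_{ij}\otimes E_{ij}).
$$

So $W_{\mathfrak{so}_N}(D)$ is given by a polynomial $W^o(D)\in\mathbb C[c_0,c_2,c_4,\dots]$. It is a signed sum over the surfaces obtained by half-twisting some of the internal edges [BN].

These surfaces have Euler characteristic $1-g$. They therefore have at most $g+1$ boundary components, and equality forces orientability.

A set of twisted edges gives an orientable surface exactly when it consists of the internal edges leaving some set $S$ of trivalent vertices. The set $S$ is unique up to complement. Turning over the vertices in $S$ and using $x^T=-x$ gives the term of $W(D)$ indexed by $S$.

Let $\operatorname{ev}$ set every $c_k$ with odd $k$ to zero. We obtain

$$
W^o(D)=\tfrac12\operatorname{ev}W(D)+(\text{terms of length}\le g). \tag{3}
$$

We also use the standard duality between $\mathfrak{sp}_N$ and $\mathfrak{so}_{-N}$. Up to a scalar depending only on $(g,u)$, the $\mathfrak{sp}_N$ weight is $W^o(D)$ evaluated at $c_k=-\operatorname{tr}x^k$.

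### 2.3. Legs as polynomials

Let $\Gamma$ be a connected vertex-oriented trivalent graph with $g\ge2$ loops. For an oriented edge $e$, let $\xi_e$ denote the operation of attaching a leg on the left of $e$.

By AS, reversing $e$ negates $\xi_e$. By IHX, the three variables pointing out of a vertex sum to zero. A form $f$ of degree $u$ in the $\xi_e$, taken modulo these relations, thus defines an element $\Gamma(f)\in\mathcal B_{g,u}$.

These elements span $\mathcal B_{g,u}$, because a diagram with two legs at one vertex is zero. This description is standard; see for example [Ku, §3.1].

In a Lie algebra, $\xi_e^2$ inserts $(\operatorname{ad}x)^2$ along $e$. In the state sum, fix the cyclic orders at the vertices of $\Gamma$ and assign variables $y_i$ to the resulting faces. Summing over the states at the legs then gives $U(f)$, with each $\xi_e$ replaced by $y_{\mathrm{left}(e)}-y_{\mathrm{right}(e)}$.

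Let $\mathcal J_{g,u}\subseteq\mathcal B_{g,u}$ be the span of the elements $\Gamma(\xi_e^2f)$, where $\Gamma$ has no bridge, $e$ is an edge of $\Gamma$, and $\deg f=u-2$.

## 3. Genus zero

The first assertion below is a reformulation of Dasbach's theorem. We also need the second.

**Lemma 2.** Let $g\ge1$ and let $u\ge2$ be even. Every element of $R_{g+1,u}$ is the length-$(g+1)$ part of $W(D)$ for some $D\in\mathcal B_{g,u}$. If $g\ge2$, one can take $D\in\mathcal J_{g,u}$.

*Proof.* For $g=1$, use the wheel.

For $g\ge2$, take a plane tree with $g$ leaves and all other vertices trivalent. Form $\Gamma$ by drawing a circle through the leaves. For $g=2$ this is the theta graph. For $g\ge3$ it is a Halin graph, and so it is 3-connected.

Exactly two states of $\Gamma$ have genus zero: the plane embedding and its mirror image. This is immediate for the theta graph and is Whitney's theorem otherwise. The two states contribute equally, because $2g-2$ and $u$ are even.

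Label the outer face $y_0$ and the other faces $y_1,\dots,y_g$ in cyclic order. Suitably oriented, the edges of the circle have variables $\xi_i=y_i-y_0$. The length-$(g+1)$ part of $W(\Gamma(\prod\xi_i^{k_i}))$ is therefore

$$
2\,U\Big(\prod_{i=1}^g(y_i-y_0)^{k_i}\Big).
$$

These elements, with $\sum k_i=u$, span $R_{g+1,u}$. By the symmetry of $U$, we may assume $k_1\ge\dots\ge k_g$.

If $k_1\ge2$, the diagram lies in $\mathcal J_{g,u}$. Otherwise $k_1=k_2=1$. Let $e$ be the edge between faces 1 and 2. Then $2\xi_1\xi_2=\xi_1^2+\xi_2^2-\xi_e^2$, so the diagram again lies in $\mathcal J_{g,u}$. ∎

## 4. Vertex insertions

Lemma 3 belongs to Vogel's theory [V1, V2], and we include a derivation for completeness. Kneissler [Kn] used these insertions in low degrees, and Lieberum [L] used them for the uncabled HOMFLY and Kauffman polynomials.

Let $t,\sigma,\tau$ be the elementary symmetric functions of $\alpha,\beta,\gamma$, of degrees $1,2,3$. Put

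$$
\omega=(t+\alpha)(t+\beta)(t+\gamma)=2t^3+t\sigma+\tau .
$$

For a symmetric form $\phi(\alpha,\beta,\gamma)$, define

$$
\phi_{sl}(N)=\phi(-2,2,N),\qquad \phi_{so}(N)=\phi(-2,4,N-4).
$$

Call a symmetric form $\phi$ of degree $k$ *realizable* if, for every $D\in\mathcal B_{g,u}$ with $g\geq1$, there is $D'\in\mathcal B_{g+k,u}$ such that

$$
W(D')=\phi_{sl}(c_0)\,W(D),\qquad W^o(D')=\phi_{so}(c_0)\,W^o(D).
$$

Products and homogeneous linear combinations of realizable forms are realizable.

**Lemma 3.** The form $t$ and all homogeneous elements of $\omega\,\mathbb C[t,\sigma,\tau]$ are realizable.

*Proof.* Let $\mathfrak g$ be $\mathfrak{sl}_N$ or $\mathfrak{so}_N$ with $N\ge9$, and specialize $\alpha,\beta,\gamma$ accordingly. Take dual bases $v_i,v^i$ of $\mathfrak g$ and put

$$
\Psi=-\sum_i\operatorname{ad}v_i\otimes\operatorname{ad}v^i .
$$

The Casimir acts on $\mathfrak g$ by $2t$. In the standard decomposition of $\mathfrak g\otimes\mathfrak g$, the operator $\Psi$ acts as follows:

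* by $2t$ on the trivial summand;
* by $\alpha,\beta,\gamma$ on the other three summands of $S^2\mathfrak g$;
* by $t$ on $\mathfrak g\subset\Lambda^2\mathfrak g$, and by $0$ on the rest of $\Lambda^2\mathfrak g$.

For both families, direct substitution gives $\tau\dim\mathfrak g=(\alpha-2t)(\beta-2t)(\gamma-2t)$.

The trilinear forms on $\mathfrak g$ that are invariant under all automorphisms are the multiples of $\langle[A,B],C\rangle$. (For $\mathfrak{sl}_N$, the automorphism $A\mapsto-A^T$ excludes the symmetric form.) So there are scalars $\lambda_k$ with

$$
-\operatorname{Tr}_2\big((1\otimes\operatorname{ad}A)\Psi^k\big)=\lambda_k\operatorname{ad}A,
$$

where $\operatorname{Tr}_2$ is the trace over the second factor.

For $k\ge1$, the left side is, up to sign, the tensor of a connected diagram with three ends and $k$ loops. Inserting this diagram at a trivalent vertex adds $k$ loops and multiplies the weight by $\lambda_k$.

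Taking traces gives

$$
\lambda_k=\frac{\operatorname{Tr}\Psi^{k+1}}{2t\dim\mathfrak g}.
$$

We have $\operatorname{Tr}(\operatorname{ad}A\operatorname{ad}B)=2t\langle A,B\rangle$ and $\operatorname{Tr}(\operatorname{ad}A\operatorname{ad}B\operatorname{ad}C)=t\langle[A,B],C\rangle$. Hence

$$
\lambda_0=0,\qquad \lambda_1=2t,\qquad \lambda_2=t^2.
$$

By the list of eigenvalues, $\lambda_k$ is $(2t)^k/\dim\mathfrak g+t^k/2$ plus a fixed linear combination of $\alpha^k,\beta^k,\gamma^k$. Therefore

$$
\lambda_{k+3}-t\lambda_{k+2}+\sigma\lambda_{k+1}-\tau\lambda_k=-\tau(2t)^k+\tfrac12(t\sigma-\tau)t^k .
$$

The initial values and the recurrence are the same for both families. They define realizable forms $\lambda_k\in\mathbb C[t,\sigma,\tau]$. In particular, $t$ is realizable.

Now consider the realizable forms

$$
\nu_k=\lambda_k-\tfrac13(2t)^k-\tfrac12t^k+\tfrac56(-t)^k .
$$

They satisfy $\nu_0=\nu_1=\nu_2=0$ and

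$$
\nu_{k+3}-t\nu_{k+2}+\sigma\nu_{k+1}-\tau\nu_k=-\omega\big(\tfrac23(2t)^k+\tfrac56(-t)^k\big).
$$

Thus $\nu_{k+3}=\omega\kappa_k$ for forms $\kappa_k$, with $\kappa_0=-\frac32$. So $\omega$ is realizable.

Modulo the ideal $(t,\tau)=(t,\omega)$, the recurrence gives $\kappa_{2j}\equiv-\frac32(-\sigma)^j$. By induction on degree, the $\kappa_{2j}$ generate $\mathbb C[t,\sigma,\tau]$ as a module over $\mathbb C[t,\omega]$. Since $t$, $\omega$ and all $\omega\kappa_{2j}$ are realizable, the lemma follows. ∎

**Lemma 4.** If $g\ge2$ and $u\ge2$ is even, then $c_0F_{g-1,u}\subseteq W(\mathcal B_{g,u})$.

*Proof.* We have $t_{sl}=N$, $\sigma_{sl}=-4$ and $\omega_{sl}=2N(N^2-4)$. For $h\ge0$, the realizable form

$$
t^{2h+1}-\frac\omega2\sum_{j=0}^{h-1}t^{2(h-1-j)}(-\sigma)^j
$$

has degree $2h+1$ and $sl$-specialization $4^hN$. Hence

$$
c_0W(\mathcal B_{g-1-2h,u})\subseteq W(\mathcal B_{g,u})\qquad\text{whenever } g-1-2h\ge1.
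$$

By Lemma 2 and induction on length, the spaces $W(\mathcal B_{g-1-2h,u})$ together span $F_{g-1,u}$. ∎

## 5. An edge insertion, and the proof of Theorem 1

The next lemma adds two loops to a diagram without changing its value modulo $c_0$.

**Lemma 5.** If $g\ge2$ and $u\ge4$ is even, then

$$
W(\mathcal J_{g,u})\subseteq W(\mathcal J_{g+2,u})+c_0F_{g-1,u}.
$$

*Proof.* **Step 1: a local identity.** Write $\operatorname{ad}A$ as left multiplication minus right multiplication. For traceless matrices $A_1,\dots,A_4$, expansion gives

$$
\begin{aligned}
\operatorname{Tr}(\operatorname{ad}A_1\cdots\operatorname{ad}A_4)
={}&N\big(\operatorname{tr}A_1A_2A_3A_4+\operatorname{tr}A_4A_3A_2A_1\big)\\
&+2\big(\langle A_1,A_2\rangle\langle A_3,A_4\rangle+\langle A_1,A_3\rangle\langle A_2,A_4\rangle+\langle A_1,A_4\rangle\langle A_2,A_3\rangle\big).
\end{aligned}\tag{4}
$$

Let $Q$ be the following diagram with two free ends. Take a square and attach the free ends at two opposite corners. Join the other two corners by an edge carrying two legs.

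Put $X=\operatorname{ad}x$ and take dual bases $v_i,v^i$ of $\mathfrak{sl}_N$. With suitable vertex orientations, the tensor of $Q$ is

$$
Q(A,B)=\sum_i\operatorname{Tr}\big(\operatorname{ad}A\ \operatorname{ad}(X^2v_i)\ \operatorname{ad}B\ \operatorname{ad}v^i\big),\qquad A,B\in\mathfrak{sl}_N .
$$

To apply (4), we need $\sum_i\operatorname{tr}(A\,(X^2v_i)\,B\,v^i)$. Since $X$ kills scalar matrices, this sum can be taken over dual bases of $\mathfrak{gl}_N$. For such bases,

$$
\sum_i\operatorname{tr}(Yv_iZv^i)=\operatorname{tr}Y\operatorname{tr}Z.
$$

As $X^2v=x^2v-2xvx+vx^2$ and $A,B$ are traceless, the required sum is $-2\langle A,x\rangle\langle B,x\rangle$. The reversed product gives the same value. Thus

$$
Q(A,B)=4\langle A,X^2B\rangle+2\operatorname{Tr}(X^2)\langle A,B\rangle-4N\langle A,x\rangle\langle B,x\rangle, \tag{5}
$$

where $\operatorname{Tr}(X^2)=2(c_0c_2-c_1^2)$.

**Step 2: comparing two edges.** Let $\Gamma$ be bridgeless with $g$ loops, and let $f$ be a monomial of degree $u-2$. For an edge $e$, choose a point on $e$ in the diagram $\Gamma(f)$. Let $D_e$ be the result of inserting $Q$ at that point. Let $C_e$ be the result of cutting there and making the two ends into legs.

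The trivalent graph underlying $D_e$ is bridgeless, and the diagonal of $Q$ carries two legs. So $D_e\in\mathcal J_{g+2,u}$. Since $e$ is not a bridge, $C_e\in\mathcal B_{g-1,u}$.

Computing in $\mathfrak{sl}_N$ and using (5), we get

$$
\tfrac14W(D_e)=W(\Gamma(\xi_e^2f))+(c_0c_2-c_1^2)\,W(\Gamma(f))-c_0W(C_e).
$$

The middle term on the right does not depend on $e$. For any two edges $e,e'$, it follows that

$$
W\big(\Gamma((\xi_e^2-\xi_{e'}^2)f)\big)\in W(\mathcal J_{g+2,u})+c_0F_{g-1,u}. \tag{6}
$$

**Step 3: these differences span $\mathcal J_{g,u}$.** Take the ring of edge variables of $\Gamma$ from §2.3, and divide by the ideal generated by all $\xi_e^2-\xi_{e'}^2$. In the quotient, all the $\xi_e^2$ equal a single element $\rho$.

At a vertex we have $\xi_1+\xi_2+\xi_3=0$, and so $2\xi_1\xi_2=-\rho$. Multiplying by $\xi_1$ and by $\xi_2$ gives

$$
2\rho\xi_2=-\rho\xi_1,\qquad 2\rho\xi_1=-\rho\xi_2.
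$$

Hence $\rho\xi_1=0$. The same argument applies to every edge, so $\rho$ annihilates all forms of positive degree.

Since $u-2>0$, each $\xi_e^2f$ with $\deg f=u-2$ lies in the ideal generated by the differences. The lemma now follows from (6). ∎

The remaining ingredient is the known vanishing of the $\mathfrak{gl}(1|1)$ weight system beyond one loop; compare [FKV]. It is used only for upper bounds.

**Lemma 6.** If $g\ge2$, then $\varepsilon$ vanishes on $W(\mathcal B_{g,u})$.

*Proof.* With supertraces in place of traces, the state sum computes the weight system of $\mathfrak{gl}(1|1)$. For $x=E_{11}$ we have $c_0=0$ and $c_k=1$ for $k>0$. So this weight is $\varepsilon(W(D))$.

The even part of the inverse metric is $\frac12(I\otimes H+H\otimes I)$, where $I$ is the identity matrix and $H=E_{11}-E_{22}$. Since $I$ is central, a term of the contraction vanishes if any internal edge carries even elements.

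There are $2g-2+u>u$ trivalent vertices, so some vertex has three internal edges. The vertex form vanishes on three odd elements. Hence every term is zero. ∎

**Proof of Theorem 1.** Let $3\le b\le g+1$ with $b\equiv g+1\pmod2$. We claim that each element of $R_{b,u}$ agrees, up to shorter terms, with an element of $W(\mathcal B_{g,u})$.

If $u=2$, then $R_{b,2}$ is spanned by $c_0^{b-2}(c_0c_2-c_1^2)$. This lies in $c_0F_{g-1,2}$, so Lemma 4 proves the claim.

If $u\ge4$, apply Lemma 5 repeatedly and then Lemma 4:

$$
W(\mathcal J_{b-1,u})\subseteq W(\mathcal J_{g,u})+c_0F_{g-1,u}\subseteq W(\mathcal B_{g,u}).
$$

Lemma 2 then proves the claim.

Thus $\dim W(\mathcal B_{g,u})$ is at least the right side of (2). By Lemma 6, $W(\mathcal B_{g,u})\subseteq F_{g,u}\cap\ker\varepsilon$.

If $g$ is even, the right side of (2) equals $\dim F_{g,u}$, and we are done. If $g$ is odd, it equals $\dim F_{g,u}-1$. In that case $F_{g,u}$ contains $R_{2,u}$, and

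$$
\varepsilon\big(U((y_1-y_2)^u)\big)=\sum_{0<j<u}(-1)^j\binom uj=-2\neq0.
$$

So $F_{g,u}\cap\ker\varepsilon$ has codimension one in $F_{g,u}$, and equality again follows. ∎

## 6. Proof of Theorem A

Different values of $u$ give different weights. Theorem 1 and the case $g=1$ therefore yield

$$
\dim W(\mathcal P_n)=[n\text{ even}]+\sum r(b,u).
$$

Here brackets denote an indicator. The sum is over even $u\ge2$ and $b\ge3$ with $u+b\le n+2$ and $b\equiv n\pmod 2$.

Adjoin a part $b$ to a partition counted by $r(b,u)$. The result is a partition of $m=u+b$ counted by $a(m)$. Each partition counted by $a(m)$ arises exactly once, except for the one-part partition and $(2,\dots,2)$. Hence

$$
\dim W(\mathcal P_n)=[n\text{ even}]+\sum_{\substack{2\le m\le n+2\\ m\equiv n\ (2)}}\Big(a(m)-1-[m\ge4,\ m\text{ even}]\Big). \tag{7}
$$

There are $p_2(m)=p(m)-p(m-1)$ partitions of $m$ into parts $\ge2$. Count them with the sign $(-1)^b$, where $b$ is the largest part. By Euler's identities, the generating function is

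$$
\begin{aligned}
\sum_{b\ge2}\frac{(-z)^b}{(1-z^2)\cdots(1-z^b)}
&=(1-z)\prod_{j\ge1}\frac1{1+z^j}-1+2z\\
&=(1-z)\prod_{j\ge1}(1-z^{2j-1})-1+2z .
\end{aligned}
$$

For $m\ge2$, the coefficient of $z^m$ is $(-1)^m(s(m)+s(m-1))$. Therefore

$$
a(m)=\tfrac12\big(p(m)-p(m-1)+s(m)+s(m-1)\big). \tag{8}
$$

Substituting (8) into (7), and using $p(1)=s(1)$, gives $\dim W(\mathcal P_n)=G(n)$.

Let $q(m)$ count the partitions of $m$ into odd parts. We use the classical asymptotic formulas [HR] (the second is also recorded in [D]):

$$
p(m)\sim\frac{e^{\pi\sqrt{2m/3}}}{4\sqrt3\,m},\qquad
p_2(m)\sim\frac{\pi\,p(m)}{\sqrt{6m}},\qquad
q(m)\sim\frac{e^{\pi\sqrt{m/3}}}{4\cdot3^{1/4}m^{3/4}} . \tag{9}
$$

Since $s(m)\le q(m)$, formula (8) gives $a(m)\sim\frac12p_2(m)$. This is the asymptotic stated in (1). Since $p_2(m)\sim p_2(m-1)$, we also have

$$
a(m)\sim\tfrac14\big(p(m)-p(m-2)\big).
$$

Summing this in (7) gives $G(n)\sim\frac14p(n+2)\sim\frac14p(n)$. ∎

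## 7. Proof of Theorem B

Define the *size* $|\mu|$ of a monomial $\mu$ to be its weight plus its length. Sending $c_{2k}$ to the part $2k+1$ identifies the monomials of size $m$ in $c_0,c_2,c_4,\dots$ with the partitions of $m$ into odd parts. By (9), the number of such monomials of size at most $n$ is

$$
H(n):=\sum_{m\le n}q(m)\sim\frac{3^{1/4}}{2\pi\,n^{1/4}}e^{\pi\sqrt{n/3}} .
$$

We will prove

$$
G(n)+H(n-5)-e^{O(\log^2n)}\ \le\ \ell_n\ \le\ G(n)+H(n+2)+O(n^8). \tag{10}
$$

This implies Theorem B, since $H(n-5)\sim H(n+2)\sim H(n)$.

### 7.1. The lower bound

**Lemma 7.** If $u<2^{b-1}$, then $\operatorname{ev}(R_{b,u})$ contains every monomial of length $b$ and weight $u$ in $c_0,c_2,c_4,\dots$.

*Proof.* Let $E$ be the operator that averages a polynomial in $y_1,\dots,y_b$ over all sign changes of the variables. Then $\operatorname{ev}\circ\, U=U\circ E$. It suffices to show that $E$ maps the translation-invariant forms of degree $u$ onto the forms of degree $u$ that are even in each variable. We may work over $\mathbb R$.

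For the inner product $(f,f')=f(\partial/\partial y)f'$, the operator $E$ is an orthogonal projection. Suppose that $f$ is even in each variable and orthogonal to the image in question. If $\sum w_i=0$, then $(w\cdot y)^u$ is translation-invariant, so

$$
0=\big(f,(w\cdot y)^u\big)=u!\,f(w).
$$

Being even in each variable, $f$ then vanishes on all $2^{b-1}$ hyperplanes $y_1\pm\dots\pm y_b=0$. Its degree is less than $2^{b-1}$, so $f=0$. ∎

Fix a large $n$. Let $\mu$ be a monomial in $c_2,c_4,\dots$, of length $b$ and weight $u$. Call $\mu$ *good* if $|\mu|\le n-5$ and $2^{b-1}>n$.

For each good $\mu$, Lemmas 2 and 7 and equation (3) give an element $D_\mu\in\mathcal B_{b-1,u}\subseteq\mathcal P_{|\mu|-2}$ with

$$
W^o(D_\mu)=\mu+(\text{shorter terms}).
$$

These polynomials are linearly independent over $\mathbb C[c_0]$. Indeed, the longest terms of a nontrivial relation would give a linear relation among distinct monomials $c_0^j\mu$.

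Consider the form of degree six

$$
\theta=\omega\,(\alpha+\beta)(\beta+\gamma)(\gamma+\alpha).
$$

It satisfies $\theta_{sl}=0$ and $\theta_{so}\ne0$. Let $\phi$ be any symmetric form of degree $k=n-4-|\mu|$, which is at least $1$. By Lemma 3, there is an element of $\mathcal P_n\cap\ker W$ whose image under $W^o$ is

$$
\theta_{so}(c_0)\,\phi_{so}(c_0)\,W^o(D_\mu).
$$

We count the possible polynomials $\phi_{so}$. By homogeneity, $\phi_{so}=0$ exactly when $\phi$ vanishes on the plane $2\alpha+\beta=0$. By symmetry, this means that $\phi$ is divisible by the product of the six distinct permutations of $2\alpha+\beta$.

The dimension of the space of the $\phi_{so}$ is therefore the coefficient of $z^k$ in

$$
\frac{1-z^6}{(1-z)(1-z^2)(1-z^3)}=1+\frac z{(1-z)^2},
$$

which is $k$. Consequently

$$
\ell_n-G(n)\ \ge\ \dim W^o(\mathcal P_n\cap\ker W)\ \ge\ \sum_{\mu\text{ good}}(n-4-|\mu|).
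$$

The last sum counts the monomials $c_0^j\mu$ of size at most $n-5$ with $\mu$ good. Every other monomial counted by $H(n-5)$ has at most $1+\log_2n$ factors different from $c_0$. There are $e^{O(\log^2n)}$ of those. This proves the left inequality in (10).

### 7.2. The upper bound

We reduce to simple Lie algebras by the standard device of passing from $\mathfrak g$ to $I^\perp/I$ for an isotropic ideal $I$; compare [MR].

Let $\Gamma$ have $g\ge2$ loops. The value $W_{\mathfrak g}(\Gamma(f))(x)$ depends on $x$ only through $X=\operatorname{ad}x$. The same contraction defines a value for every skew-symmetric derivation $X$ of $\mathfrak g$.

**Lemma 8.** The function of $(\Gamma,f)$ defined by any such pair $(\mathfrak g,X)$ is a finite sum of functions defined by simple Lie algebras with inner derivations.

*Proof.* We use induction on $\dim\mathfrak g$.

Suppose first that $\mathfrak g$ has no proper nonzero $X$-stable ideal. The radical and the derived algebra are $X$-stable, so $\mathfrak g$ is abelian or semisimple. If it is abelian, the function is zero. If it is semisimple, then $X$ is inner and preserves every ideal, so $\mathfrak g$ is simple.

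Otherwise, let $I\neq\mathfrak g$ be a minimal nonzero $X$-stable ideal. Then $I^\perp$ is an $X$-stable ideal, so $I\cap I^\perp$ is $0$ or $I$.

If $I\cap I^\perp=0$, then $\mathfrak g=I\oplus I^\perp$. Values on connected graphs are additive, so induction applies.

Now suppose $I\subseteq I^\perp$. Choose a vector space decomposition $\mathfrak g=I\oplus M\oplus I'$, where $I\oplus M=I^\perp$ and $I'$ is isotropic and orthogonal to $M$. Give $I,M,I'$ the grades $-1,0,1$.

The inverse metric has total grade $0$, and $X$ preserves $I$ and $I^\perp$. So the tensor on each edge of $\Gamma$ has only components of total grade $\le0$.

Invariance of the metric gives $[I,I^\perp]=0$. If the vertex form is nonzero on a homogeneous triple with one entry in $I$, then the other two entries lie in $I'$. So every nonvanishing triple has total grade $\ge0$, with equality only when all three entries lie in $M$.

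In any term of the contraction, the sum of the grades over the edges equals the sum over the vertices. Hence only terms with all entries in $M$ survive. Their sum is the value for $I^\perp/I$ with the induced metric and derivation, and induction applies. ∎

We can now bound $\ell_n$. On $\mathcal B_{1,u}$ the map $W$ is injective. For $g\ge2$, Lemma 8 reduces us to simple Lie algebras. Their metrics are unique up to scale, and rescaling multiplies the weight by a constant on each $\mathcal B_{g,u}$.

* The functionals from $\mathfrak{sl}_N$ factor through $W$, which has rank $G(n)$ on $\mathcal P_n$.
* Those from $\mathfrak{so}_N$ and $\mathfrak{sp}_N$ factor through $W^o$. Its monomials have size at most $u+g+1=n+2$, so its rank is at most $H(n+2)$.
* For each of the five exceptional algebras, $W_{\mathfrak g}(D)$ is an invariant polynomial of degree at most $n$. It is determined by its restriction to a Cartan subalgebra, which has dimension at most $8$. These algebras contribute $O(n^8)$.

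This proves the right inequality in (10), and with it Theorem B. ∎

## 8. Proof of Corollary C

The graded algebra of Vassiliev invariants is a polynomial algebra with $d_k$ generators in each degree $k\ge2$ [BN]. Put $\zeta=\pi^2/6$. By Theorem A, there is $c>0$ such that $d_k\ge c\,k^{-1}e^{2\sqrt{\zeta k}}$ for all large $k$.

For a constant $C_0$ to be chosen, set

$$
L=\log n-\tfrac32\log\log n+C_0,\qquad \eta=\zeta/L.
$$

Let $K$ be the set of integers $k$ with $|k-L^2/\zeta|\le L^{3/2}$. Put $T=\sum_{k\in K}k$ and $m=\lfloor n/T\rfloor$. Then $T\asymp L^{7/2}$. For $k\in K$,

$$
2\sqrt{\zeta k}-\eta k=L-\frac{(\sqrt{\zeta k}-L)^2}{L}=L-O(1).
$$

Hence $d_ke^{-\eta k}\ge c'e^L/L^2$ for an absolute constant $c'>0$. Moreover $e^L/L^2\sim e^{C_0}n/L^{7/2}$. If $C_0$ is large enough, it follows that $d_k\ge me^{\eta k}$ for all $k\in K$ and all large $n$.

Consider the monomials that use exactly $m$ distinct generators from each degree $k\in K$. They are linearly independent and have degree $mT\le n$. Therefore

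$$
\dim\mathcal V_n\ \ge\ \prod_{k\in K}\binom{d_k}{m}\ \ge\ \prod_{k\in K}\Big(\frac{d_k}{m}\Big)^m\ \ge\ e^{\eta mT}\ \ge\ e^{\zeta(n-T)/L}.
$$

For large $n$, the last exponent is at least $\zeta n/(L+1)$. Take $C=C_0+1$. ∎
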